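\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{construction}{Construction}[section]
\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\ba}{\bm{a}}\newcommand{\bb}{\bm{b}}\newcommand{\bc}{\bm{c}}\newcommand{\bff}{\bm{f}}
\newcommand{\bu}{\bm{u}}\newcommand{\bw}{\bm{w}}\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}
\newcommand{\nint}[1]{\left\|#1\right\|_{\mathbb{T}}}

\title{A Sharp Threshold on the Number of Reads for Codes Correcting Deletions and Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies reconstruction codes for the $q$-ary channel that deletes $t$ symbols and substitutes at most $s$ symbols, when the decoder receives $N$ distinct reads of a codeword of length $n$. For all fixed $q\ge2$ and $t+s\ge2$, we determine asymptotically how many reads are needed to lower the redundancy to that of a single-error correcting code. We give an explicit threshold $N^*=\Theta(n^{t+s-2})$. With $(1+\varepsilon)N^*$ reads, the optimal redundancy is $(1+o(1))\log n$. With $(1-\varepsilon)N^*$ reads, it is at least $2\log n-O(1)$.

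For one deletion and one substitution the answer is exact: three reads suffice and two do not. The best previous codes needed eleven reads for redundancy $(1+o(1))\log n$, and used about $3\log n$ bits with three reads. We also show that three or four reads force an additional $\log\log n$ term. One code works for all $t$ and $s$. It is defined by explicit checksums and can be decoded in polynomial time. It also has edit distance four, with an optimal leading redundancy term.
\end{abstract}

\section{Introduction}\label{sec_intro}
A DNA storage system returns many noisy copies of each stored strand, and the noise includes both deletions and substitutions. The extra copies can take over part of the work of an error-correcting code. Levenshtein's sequence reconstruction problem \cite{Lev01a,Lev01b} asks how many distinct outputs, or \emph{reads}, determine a codeword of a given code. Cai, Kiah, Nguyen and Yaakobi \cite{CKNY} reversed the question: given the number $N$ of reads, how small can the redundancy be? They determined the answer asymptotically in most single-error cases; see also \cite{CKY}.

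With several errors, the trade-off is much less understood. A natural target is $\log n$ bits, the cost of correcting a single error from a single read. Gabrys and Yaakobi \cite{GY} showed that a binary single-deletion correcting code withstands $t$ deletions given about $6n^{t-2}/(t-2)!$ reads, and Pham, Goyal and Kiah \cite{PGK} extended this to codes of larger distance. Further constraints reduce the number of reads for two deletions or insertions \cite{SG23,SG25} and for three deletions \cite{ZGXZ}. Intersections of balls with one deletion and two substitutions are studied in \cite{SCQ}.

The basic mixed channel has one deletion and one substitution. In the binary case, Li, Sun and Ge \cite{LSG} obtained the redundancies
\[
\begin{array}{c|cccc}
N&5&9&11&14\\\hline
\text{redundancy}&3\log n+4&2\log n+O(\log\log n)&\log n+O(\log\log n)&\log n+3.
\end{array}
\]
The existence theorem of En Gad \cite{EnGad} gives $3\log n+O(\log\log n)$ already for $N=1$. To our knowledge, the best leading coefficient was therefore three for $N\le8$ and two for $N=9,10$, and the least $N$ allowing coefficient one was unknown.

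Our starting point is the work of Ye, Li, Lan and Ge \cite{YLLG} on the ordered composite DNA channel. They restrict to sequences rich in a prescribed pattern, use an error-free row as a reference to confine each deletion to a short interval, and finish with short checksums combined by a Cauchy matrix. Their converse comes from a product structure located in a rare substring. We adapt both ideas to a single sequence, where no row is error-free.

\subsection{Our Contributions}
Let $\rho_q(n,N;t,s)$ be the least redundancy, in bits, of a $q$-ary code of length $n$ that can be recovered from any $N$ distinct reads, each with $t$ deletions and at most $s$ substitutions. Put $\alpha=(q-1)/q$ and
\[
V_{a,b}=\frac{(\alpha n)^a\,((q-1)n)^b}{a!\,b!},
\]
with $V_{a,b}=0$ if $a<0$ or $b<0$. Define
\begin{equation}\label{eq_threshold}
N^*=\max\{V_{t-2,s},\;2V_{t-1,s-1},\;6V_{t,s-2}\}.
\end{equation}

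\subsubsection{\textbf{The Threshold}}
Our main result is the following.
\begin{theorem}\label{thm_main}
Fix $q\ge2$, integers $t,s\ge0$ with $t+s\ge2$, and $\varepsilon>0$. As $n\to\infty$, the following hold.
\begin{enumerate}[$(i)$]
\item If $N\ge(1+\varepsilon)N^*$, then $\rho_q(n,N;t,s)\le\log n+O\big((\log n\log\log n)^{2/3}\big)$.
\item If $N\le(1-\varepsilon)N^*$, or if $t+s=2$ and $N\le N^*$, then $\rho_q(n,N;t,s)\ge2\log n-O(1)$.
\item If $N=o(n^{t+s-1})$, then $\rho_q(n,N;t,s)\ge\log n-O(1)$.
\end{enumerate}
\end{theorem}
For example, when $q=2$ the threshold is $3n$ for $(t,s)=(1,2)$, it is $n$ for $(2,1)$, and it is $n/2$ for $(3,0)$.

\subsubsection{\textbf{One Deletion and One Substitution}}
Here $N^*=2$ for every $q$. Hence $\rho_q(n,N;1,1)=(1+o(1))\log n$ for every fixed $N\ge3$, whereas $N\le2$ requires $2\log n-O(1)$ bits. Theorem~\ref{thm_loglog} adds that $\rho_q(n,N;1,1)\ge\log n+\log\log n-O(1)$ for $N\le4$. Thus the redundancy $\log n+O(1)$, attained in \cite{LSG} with fourteen reads, is impossible with four.

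\subsubsection{\textbf{The Construction}}
We show that two typical sequences with significantly more than $N^*$ common reads differ in at most three short windows. We then separate all such pairs with $(1+o(1))\log n$ bits. In place of the error-free row of \cite{YLLG}, we use many families of markers. All but $24$ families are undamaged, and each undamaged family is a reference that supplies one digit of the position of a window. A few additional families supply parity checks on these digits.

The use of several patterns so that some survive goes back to Brakensiek, Guruswami and Zbarsky \cite{BGZ}, where each pattern carries a complete checksum. Here the families share a single budget of $\log n$ bits. Within one family we use Behrend's convexity argument \cite{Behrend}, which Yekhanin \cite{Yek} recently applied to nonbinary codes of Hamming distance four. Corollary~\ref{cor_four} is an edit-distance counterpart of that result.

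\vspace{5pt}
Section~\ref{sec_pre} fixes the notation. Section~\ref{sec_bounds} proves the lower bounds, and Section~\ref{sec_cons} presents the construction. Section~\ref{sec_conc} lists the questions that remain open.

\section{Preliminary}\label{sec_pre}
Let $\Sigma_q=\{0,\ldots,q-1\}$, and let $[m,n]$ denote the set of integers from $m$ to $n$. We write $\bx[i]$ for the $i$-th symbol of $\bx$ and $r(\bx)$ for its number of runs. The Hamming distance is $d_H$. The edit distance $d$ counts insertions, deletions and substitutions. For a real number $\xi$, let $\{\xi\}$ be its fractional part and $\nint{\xi}$ its distance to the nearest integer. Logarithms without a subscript have base two. Throughout, $q,t,s$ are fixed, $n$ is sufficiently large, and
\[
R=\lceil\log^2n\rceil .
\]

\subsection{The Channel and Reconstruction Codes}
Let $\cB_{t,s}(\bx)$ be the set of sequences within Hamming distance $s$ of some subsequence of $\bx$ of length $|\bx|-t$. Note that $\by\in\cB_{a,b}(\bx)$ implies $\cB_{t-a,s-b}(\by)\subseteq\cB_{t,s}(\bx)$ for $a\le t$ and $b\le s$.

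\begin{definition}
A set $\cC\subseteq\Sigma_q^n$ is an \emph{$(N;t,s)$-reconstruction code} if $|\cB_{t,s}(\bx)\cap\cB_{t,s}(\bx')|<N$ for all distinct $\bx,\bx'\in\cC$. Its redundancy is $\log(q^n/|\cC|)$, and $\rho_q(n,N;t,s)$ is the minimum redundancy of such a code.
\end{definition}

\subsection{Typical Sequences and Paths}
\begin{definition}
Let $W=\lceil5\log n\rceil$. A sequence $\bx\in\Sigma_q^n$ is \emph{typical} if $|r(\bx)-\alpha n|\le n^{2/3}$ and no substring of length $W$ has a period $p\le\log n$. A sequence is \emph{regular} if it is within edit distance two of a typical sequence.
\end{definition}

For uniformly random $\bx$, a given substring of length $W$ has a given period $p\le\log n$ with probability $q^{p-W}\le n^{-4}$. Also, $r(\bx)-1$ is binomial with parameters $n-1$ and $\alpha$. By the union bound and Hoeffding's inequality, at most $q^n/n^2$ sequences are not typical. A regular sequence has $(1+o(1))\alpha n$ runs. Moreover, none of its substrings of length $W':=3W+2$ has a period $p\le\log n$, since such a substring contains $W$ consecutive symbols untouched by the two edits.

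A \emph{path} between $\bx$ and $\bx'$ is a lattice path from $(0,0)$ to $(|\bx|,|\bx'|)$ with horizontal steps $(1,0)$, vertical steps $(0,1)$ and diagonal steps $(1,1)$. A diagonal step from $(i,j)$ is a \emph{match} if $\bx[i+1]=\bx'[j+1]$, and a \emph{mismatch} otherwise. Some steps of a path are \emph{marked}, including all steps that are not matches. The \emph{site} of a step is the first coordinate of its starting point. A path is \emph{optimal} if it has exactly $d(\bx,\bx')$ marked steps.

\section{Bounds on Reconstruction Codes}\label{sec_bounds}
\subsection{Auxiliary Results}
The first lemma says that two paths with few marked steps agree away from those steps.

\begin{lemma}\label{lem_sync}
Fix $E$. Let $\bx$ be regular, and let $P,P'$ be paths between $\bx$ and $\bx'$, each with at most $E$ marked steps. Then
\begin{equation}\label{eq_pieces}
\bx=\bc_0\bu_1\bc_1\cdots\bu_\nu\bc_\nu,\qquad \bx'=\bc_0\bu_1'\bc_1\cdots\bu_\nu'\bc_\nu,
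\end{equation}
where both paths align $\bu_j$ with $\bu_j'$ and traverse each $\bc_j$ by unmarked steps. Each \emph{piece} $(\bu_j,\bu_j')$ contains a marked step of $P$ or $P'$, and $|\bu_j|,|\bu_j'|<R$.
\end{lemma}
\begin{IEEEproof}
Sort the sites of the marked steps of both paths, and split them into maximal chains in which consecutive sites differ by at most $W'$. Let $i$ be the last site of one chain and $i'$ the first site of the next. Both paths traverse $\bx[i+2],\ldots,\bx[i']$ by matches. Hence there are offsets $\delta,\delta'\in[-E,E]$, one for each path, with
\[
\bx[h]=\bx'[h+\delta]=\bx'[h+\delta']\quad\text{for all }h\in[i+2,i'].
\]
If $\delta\ne\delta'$, this substring of $\bx$ has period $|\delta-\delta'|\le2E$ and length at least $W'$, a contradiction. So the paths coincide between chains. They also coincide before the first chain and after the last, where both run diagonally from a corner.

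A chain with sites from $a$ to $b$ therefore determines a piece. It runs from the first point with abscissa $a$ to the point with abscissa $b+1$, or to the endpoint if $b=|\bx|$. A chain has at most $2E$ sites, so both parts of the piece have length $O(\log n)$.
\end{IEEEproof}

Fix $a,b\ge0$. Let $\bx$ be regular, let $\bx'\ne\bx$ have the same length, and fix an optimal path $P_0$ between them. For each $\bw\in\cB_{a,b}(\bx)\cap\cB_{a,b}(\bx')$, fix subsequences of $\bx$ and $\bx'$ within Hamming distance $b$ of $\bw$. They define a path $P_{\bw}$. Its $a$ horizontal and $a$ vertical steps skip the deleted symbols, and its $i$-th diagonal step \emph{emits} $\bw[i]$.

Give each nondiagonal step of $P_{\bw}$ cost one. The cost of a diagonal step is the number of its two paired symbols that differ from the emitted symbol. Mark the steps of positive cost. The total cost is at most $2(a+b)$, and it is at least $d(\bx,\bx')$. Apply Lemma~\ref{lem_sync} to $P_0$ and $P_{\bw}$. Call a piece \emph{anchored} if it contains a marked step of $P_0$, and \emph{free} otherwise. Let $f(\bw)$ be the number of free pieces.

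\begin{lemma}\label{lem_count}
In this setting, the following hold.
\begin{enumerate}[$(i)$]
\item The cost of $P_{\bw}$ in an anchored piece is at least the number of marked steps of $P_0$ there. Its cost in a free piece is at least two. Consequently, $f(\bw)\le a+b-d(\bx,\bx')/2$.
\item For each $f$, the number of $\bw$ with $f(\bw)=f$ is $O(n^fR^{2(a+b)})$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The cost of $P_{\bw}$ in a piece is at least $d(\bu_j,\bu_j')$. By optimality, this equals the number of marked steps of $P_0$ in the piece. In a free piece we have $\bu_j=\bu_j'$ and the cost is positive. If $P_{\bw}$ has a nondiagonal step there, then it has at least two. Otherwise, each of its steps there costs zero or two. Summing over the pieces proves (i).

The sequence $\bw$ is determined by the ordered list of marked steps of $P_{\bw}$, with their sites, directions and emitted symbols. There are $O(n^f)$ choices for the first sites of the free pieces. Each of the at most $2(a+b)$ marked steps has its site within distance $R$ of one of these sites or of a marked site of $P_0$. This proves (ii).
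\end{IEEEproof}

\begin{lemma}\label{lem_ball}
Fix $a,b\ge0$. The following hold uniformly over regular sequences $\by$ and $\by'$.
\begin{enumerate}[$(i)$]
\item $|\cB_{a,b}(\by)|=(1+o(1))V_{a,b}$.
\item If $\by\ne\by'$ have the same length, then $|\cB_{a,b}(\by)\cap\cB_{a,b}(\by')|=o(n^{a+b})$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part (ii) follows from Lemma~\ref{lem_count}, since $f(\bw)\le a+b-1$. A subsequence is determined by the number of deletions in each run, so
\[
|\cB_{a,b}(\by)|\le\binom{r(\by)+a-1}{a}\sum_{i=0}^b\binom{|\by|}{i}(q-1)^i=(1+o(1))V_{a,b}.
\]

For the reverse inequality, delete the first symbols of $a$ runs and change $b$ further symbols, with all $a+b$ positions more than $R$ apart. The spacing condition excludes $O(Rn^{a+b-1})$ choices, so $(1-o(1))V_{a,b}$ choices remain.

Suppose that two choices give the same sequence, and apply Lemma~\ref{lem_sync} to their paths. Each piece contains at most one marked step of each path. If $|\bu_j|=|\bu_j'|+1$, both paths delete one symbol of $\bu_j$ with the same result. The two symbols lie in the same run and are both first in that run, so they coincide. If $|\bu_j|=|\bu_j'|$, one path makes a substitution, and the other must make the same one. Hence the choices are equal.
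\end{IEEEproof}

\subsection{Lower Bounds on the Redundancy}
For $k\in\{0,1,2\}$, put $\kappa_k=\binom{4-2k}{2-k}$. Then \eqref{eq_threshold} reads $N^*=\max_k\kappa_kV_{t-k,s-2+k}$.

\begin{theorem}\label{thm_lower}
Parts (ii) and (iii) of Theorem~\ref{thm_main} hold.
\end{theorem}
\begin{IEEEproof}
Let $\cC$ be an $(N;t,s)$-reconstruction code. For part (ii), let $k$ attain the maximum defining $N^*$, so that $t\ge k$ and $s\ge2-k$. Suppose that two distinct typical codewords $\bx,\bx'$ have intersecting balls $\cB_{k,2-k}$. Then they have subsequences $\by,\by'$ of length $n-k$ with $d_H(\by,\by')\le4-2k$.

At least $\kappa_k$ sequences lie within Hamming distance $2-k$ of both $\by$ and $\by'$. This is clear for $k=2$. For $k=1$, take the two midpoints if the distance is two, and $\by$ with a suitable neighbor otherwise. For $k=0$, there are six sequences strictly between $\by$ and $\by'$ that qualify when the distance is three or four. When the distance is at most two, all neighbors of a midpoint qualify.

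These $\kappa_k$ sequences are regular, and their balls $\cB_{t-k,s-2+k}$ lie in $\cB_{t,s}(\bx)\cap\cB_{t,s}(\bx')$. By Lemma~\ref{lem_ball}, the union of these balls has size $(1-o(1))N^*$. When $t+s=2$, it has size exactly $N^*$. In either case the size is at least $N$, a contradiction. Thus the balls $\cB_{k,2-k}$ of the typical codewords are disjoint. Each has size $\Omega(n^2)$, and at most $q^n/n^2$ codewords are not typical. Hence $|\cC|=O(q^n/n^2)$.

For part (iii), let $(a,b)=(1,0)$ if $t\ge1$ and $(a,b)=(0,1)$ otherwise. If the balls $\cB_{a,b}$ of two typical codewords meet, Lemma~\ref{lem_ball} gives $\Omega(n^{t+s-1})$ common reads. So these balls are disjoint, and $|\cC|=O(q^n/n)$.
\end{IEEEproof}

\subsection{A Second-Order Bound}
The next proof follows the product argument of \cite{YLLG}. The rare substrings are nearly alternating, like those in the clique cover of \cite{CKY}.

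\begin{theorem}\label{thm_loglog}
If $N\le4$, then $\rho_q(n,N;1,1)\ge\log n+\log\log n-O(1)$.
\end{theorem}
\begin{IEEEproof}
Let $h=\lfloor\frac12\log_qn\rfloor$ and let $a_1\cdots a_{h-1}=0101\cdots$. Obtain $\bff_j$ from this sequence by doubling $a_j$, and let $\cF=\{\bff_j:j\in[1,h-1]\text{ is even}\}$. Then $|\cF|=\Theta(\log n)$.

Any two members of $\cF$, equal or not, have at least two common subsequences of length $h-1$. This is clear for equal members. For $\bff_j$ and $\bff_{j'}$ with $j'\ge j+2$, take
\[
a_1\cdots a_{h-1}\quad\text{and}\quad(a_1\cdots a_j)(a_j\cdots a_{j'-2})(a_{j'}\cdots a_{h-1}).
\]
The second arises from $\bff_j$ by deleting $a_{j'-1}$, and from $\bff_{j'}$ by deleting $a_{j+1}$.

Let $m=\lfloor n/2\rfloor$, and cut the last $n-m$ positions into blocks of length $h$, ignoring a remainder. The fraction of sequences with no block in $\cF$ is at most $(1-q^{-h})^{\lfloor(n-m)/h\rfloor}\le n^{-2}$. Partition the other sequences into classes by fixing the index of the first block in $\cF$ and all symbols outside this block and the length-$m$ prefix. Each class is a copy of $\Sigma_q^m\times\cF$.

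Suppose that two distinct codewords $(\bu,\bff)$ and $(\bu',\bff')$ in one class satisfy $d_H(\bu,\bu')\le2$. At least two sequences are within Hamming distance one of both $\bu$ and $\bu'$. Combining them with two common subsequences of $\bff$ and $\bff'$ gives four common reads, a contradiction. By the Hamming bound, a class therefore contains at most $q^m/m$ codewords. It follows that the code has size at most $q^n/(m|\cF|)+q^n/n^2$.
\end{IEEEproof}

\section{Constructions of Reconstruction Codes}\label{sec_cons}
\begin{definition}\label{def_close}
Distinct $\bx,\bx'\in\Sigma_q^n$ are \emph{close} if they can be written as in \eqref{eq_pieces} with $\nu\le3$, with $|\bu_j|,|\bu_j'|\le R$ for all $j$, and with $\sum_jd(\bu_j,\bu_j')\le4$. The pairs $(\bu_j,\bu_j')$ are called \emph{windows}.
\end{definition}
In particular, $\bx$ and $\bx'$ are close whenever $1\le d(\bx,\bx')\le3$. We first construct a code with no close pair. In Section~\ref{sec_reads}, we show that it proves Theorem~\ref{thm_main}(i).

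\subsection{Markers}
Let $K\le\log n$ be an integer, specified in Construction~\ref{cons}. Put $h=\lceil\log_qR\rceil+1$. For $k\in[1,K]$, define the \emph{pattern}
\[
\bm\pi_k=0^h\,1\,\bm v_k\,1,
\]
where $\bm v_k\in\Sigma_q^{h-1}$ is the base-$q$ expansion of $k-1$. No two pattern occurrences overlap. Indeed, if the second began $1$ to $2h$ positions after the first, its prefix $0^h$ would cover one of the two displayed ones of the first.

A position $i\in[R+1,n-2R]$ is a \emph{$k$-marker} of $\bx$ if $\bm\pi_k$ starts at $i$ and no pattern starts at any other position of $[i-R,i+R]$. This depends only on the symbols in $[i-R,i+2R]$, the \emph{context} of $i$. Any two markers, of any families, are more than $R$ apart.

Let $\mu$ be the probability that a given $i\in[R+1,n-2R]$ is a $k$-marker of a uniformly random sequence. Once $\bm\pi_k$ starts at $i$, other occurrences must be disjoint from it. So $\mu$ does not depend on $k$. With $\beta=q^{-2h-1}$, we have $1/(q^5R^2)\le\beta\le1/(8R^2)$ and
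\[
\beta\ge\mu\ge\beta(1-2RK\beta)\ge\beta/2 .
\]
In particular, $1/\mu=(\log n)^{O(1)}$.

Let $m_k(I)$ be the number of $k$-markers in an interval $I\subseteq[1,n]$. We call $\bx$ \emph{balanced} if
\begin{equation}\label{eq_balanced}
\big|m_k(I)-\mu|I|\big|\le\sqrt{|I|}\,\log n\quad\text{for all $k$ and all $I$ with }|I|\ge R.
\end{equation}

\begin{lemma}\label{lem_balanced}
All but $o(q^n)$ sequences in $\Sigma_q^n$ are balanced.
\end{lemma}
\begin{IEEEproof}
The mean of $m_k(I)$ is within $3R\mu\le1$ of $\mu|I|$, and $m_k(I)$ depends on at most $4|I|$ symbols. One symbol affects only positions in an interval of $3R+1$ integers, which contains at most three markers. So changing it changes $m_k(I)$ by at most three.

McDiarmid's inequality \cite{McD} states that a function of $m$ independent variables, each able to change it by at most $c$, deviates from its mean by $\lambda$ or more with probability at most $2\exp(-2\lambda^2/(mc^2))$. With $\lambda=\frac12\sqrt{|I|}\log n$, this probability is at most $2\exp(-(\log n)^2/72)$. A union bound over at most $Kn^2$ pairs $(k,I)$ finishes the proof.
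\end{IEEEproof}

Cutting $\bx$ just before each $k$-marker gives its \emph{$k$-blocks} $\bb_{k,0},\bb_{k,1},\ldots$. If $\bx$ is balanced, every interval of length $\Lambda=\lceil2(\log n/\mu)^2\rceil$ contains a $k$-marker. So every block has length at most $\Lambda=(\log n)^{O(1)}$.

\subsection{Checksums}
Each block receives a short checksum, obtained by the syndrome compression of \cite{SGB}.

\begin{lemma}\label{lem_color}
There are $Q=(\log n)^{O(1)}$ and a polynomial-time computable map $\chi$ from sequences of length at most $\Lambda$ to $[1,Q]$ such that $\chi(\bb)\ne\chi(\bb')$ whenever $1\le d(\bb,\bb')\le4$.
\end{lemma}
\begin{IEEEproof}
Let $\iota(\bb)$ be the integer with base-$q$ expansion $1\bb$. Let $p$ be the least prime that divides none of the integers $\iota(\bb)-\iota(\bb')$ with $1\le d(\bb,\bb')\le4$. There are $O(\Lambda^4)$ such integers, each nonzero with $O(\Lambda)$ prime divisors. Hence $p=\Lambda^{O(1)}$. Set $\chi(\bb)=p^2+(\iota(\bb)\bmod p)$. This value determines both $p$ and the residue, which proves the claim.
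\end{IEEEproof}

The checksums of one family are combined by means of the following convexity fact.

\begin{lemma}\label{lem_convex}
Let $1\le\nu\le3$, let $\delta_1,\ldots,\delta_\nu$ be nonzero real numbers, and let $\ba_1,\ldots,\ba_\nu$ be real vectors. If $\sum_j\delta_j=0$, $\sum_j\delta_j\ba_j=\bm0$ and $\sum_j\delta_j\|\ba_j\|_2^2=0$, then $\nu\ge2$ and $\ba_1=\cdots=\ba_\nu$.
\end{lemma}
\begin{IEEEproof}
The first equation gives $\nu\ge2$. After reordering and possibly changing all signs, $\delta_1$ is the only negative coefficient. The three equations give $\sum_{j\ge2}\delta_j\|\ba_j-\ba_1\|_2^2=0$, and every coefficient in this sum is positive.
\end{IEEEproof}

\begin{construction}\label{cons}
Put $C=24$ and $\ell=\lceil\log n\rceil$, and define
\begin{gather*}
G=2^{\lceil(\log n\log\log n)^{1/3}\rceil},\qquad D=\left\lceil\frac{(\log n)^{1/3}}{(\log\log n)^{2/3}}\right\rceil,\qquad L=G^D,\\
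H=2\ell^C,\qquad M=\left\lfloor\frac{L}{4\ell^{C+1}H}\right\rfloor,\qquad J=\left\lceil\frac{\log n}{\log M}\right\rceil+1.
\end{gather*}
Each marker family $k$ has a \emph{frequency} $\theta_k$ and a \emph{dimension} $D_k$. There are three kinds of families, and $K$ is their total number.
\begin{itemize}
\item \emph{Digit families.} For each $i\in[4,J]$, there is one family with frequency $M^{-i}$ and dimension $D$.
\item \emph{Parity families.} For each $g\le J$ of the form $2^j+3$ with $j\ge0$, and each $b\in[0,C]$, there are $C+1$ families with frequency $\theta^{(g,b)}=\sum_{i=g}^Ji^bM^{-i}$ and dimension $D$.
\item \emph{Local families.} There are $C+1$ families with frequency $L^{-4}$ and dimension $4D$.
\end{itemize}
The $m$-th $k$-block has the \emph{label} $\lfloor G^{D_k}\{\theta_km\}\rfloor$. Let $\ba_{k,m}\in[0,G-1]^{D_k}$ be the vector of its base-$G$ digits. For balanced $\bx$, let $\mathsf S(\bx)$ consist of the following residues for every $k$:
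\begin{equation}\label{eq_syndrome}
\begin{gathered}
\sum_m\chi(\bb_{k,m})\bmod3Q,\qquad \sum_m\chi(\bb_{k,m})\,\ba_{k,m}\bmod3QG,\\
\sum_m\chi(\bb_{k,m})\,\|\ba_{k,m}\|_2^2\bmod3QD_kG^2.
\end{gathered}
\end{equation}
For each value $\sigma$, let $\cC_\sigma$ be the set of typical and balanced $\bx\in\Sigma_q^n$ with $\mathsf S(\bx)=\sigma$.
\end{construction}

We have $\log M=\log L-O(\log\log n)$ and $\log L=\Theta\big((\log n)^{2/3}/(\log\log n)^{1/3}\big)$. Thus $M$ exceeds every fixed power of $\log n$. Also, $J=\Theta\big((\log n\log\log n)^{1/3}\big)$ and $K=J+O(\log J)$. In particular, $J+1\le\ell$ and $K\le\log n$.

\begin{lemma}\label{lem_size}
Some $\cC_\sigma$ has redundancy at most $\log n+O\big((\log n\log\log n)^{2/3}\big)$.
\end{lemma}
\begin{IEEEproof}
A digit family contributes $(D+2)\log(3QG)+O(\log D)$ bits to $\mathsf S$. This is $\log M+O(\log G+D\log\log n)$. Each of the $O(\log J)$ other families contributes $O(\log L)$ bits. Since $J\log M\le\log n+2\log M$, the total is at most
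\[
\log n+O\big(J(\log G+D\log\log n)\big)+O(\log J\log L).
\]
Both error terms are $O\big((\log n\log\log n)^{2/3}\big)$. At least half of all sequences are typical and balanced, so the claim follows from the pigeonhole principle.
\end{IEEEproof}

\subsection{Separating Close Sequences}
\begin{theorem}\label{thm_close}
No $\cC_\sigma$ contains two close sequences.
\end{theorem}
\begin{IEEEproof}
Suppose that $\bx,\bx'\in\cC_\sigma$ are close. Choose a representation as in Definition~\ref{def_close} with the least number $\nu\ge1$ of windows. Let $e_j$ be the number of symbols of $\bx$ preceding $\bu_j$.

\vspace{5pt}
(1) \textbf{Undamaged families}

A position $i$ of $\bx$ is \emph{near} the $j$-th window if $e_j-2R\le i\le e_j+|\bu_j|+R+1$. Define nearness in $\bx'$ in the same way. Each such range has at most $4R+2$ positions, and so contains at most four markers. Call family $k$ \emph{damaged} if a $k$-marker of $\bx$ or $\bx'$ is near a window. At most $2\cdot3\cdot4=C$ families are damaged.

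Let $k$ be undamaged. The context of every $k$-marker of $\bx$ or $\bx'$ lies inside a single common part $\bc_j$. So the corresponding position of the other sequence is also a $k$-marker. Hence $\bx$ and $\bx'$ have equally many $k$-blocks, each window lies inside one block, and corresponding blocks differ only by the windows they contain.

A block containing a window is different in the two sequences. Otherwise, its windows could be absorbed into a common part, contradicting the minimality of $\nu$. Corresponding blocks are at edit distance at most four. By Lemma~\ref{lem_color}, the value of $\chi$ changes exactly on the one, two or three blocks that contain windows. Each change is less than $Q$ in absolute value.

It follows that each sum in \eqref{eq_syndrome} changes, in every coordinate, by less than its modulus. The sums are therefore equal over the integers. By Lemma~\ref{lem_convex}, at least two blocks contain windows, and all such blocks have the same label. In particular, the first and last windows lie in different blocks with equal labels.

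Put $I=[e_1+1,e_\nu]$, which does not depend on $k$. The indices of these two blocks differ by $m_k(I)$, counted in $\bx$. We conclude that
\begin{equation}\label{eq_label}
m_k(I)\ge1\quad\text{and}\quad\nint{\theta_km_k(I)}<G^{-D_k}\qquad\text{for every undamaged }k.
\end{equation}
Since $I$ contains a marker that is not near any window, $|I|\ge R$. Put $z=\mu|I|$ and $\eta=\log n/\sqrt\mu=(\log n)^{O(1)}$. Then \eqref{eq_balanced} gives
\begin{equation}\label{eq_rank}
|m_k(I)-z|\le\eta\sqrt z\qquad\text{for every }k.
\end{equation}

\vspace{5pt}
(2) \textbf{The case} $z<M^3$

Some local family $k$ is undamaged. For this family, \eqref{eq_label} says that $m_k(I)$ is a positive multiple of $L^4$. But \eqref{eq_rank} gives $m_k(I)\le2M^3<L^4$, a contradiction.

\vspace{5pt}
(3) \textbf{The case} $z\ge M^3$

Let $i^*$ be the least integer with $zM^{-i^*}\le1/H$. Since $M^3\le z\le n\le M^{J-1}$ and $H\le M$, we have $4\le i^*\le J$. The number $\varphi=zM^{-i^*}$ satisfies
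\begin{equation}\label{eq_phi}
\frac1{HM}<\varphi\le\frac1H .
\end{equation}
The intervals $[2^j+3,2^{j+1}+2]$, $j\ge0$, cover all integers from four on. So there is $g=2^j+3$ with $g\le i^*\le2g-4$. For every $i\ge g$, we then have $M^{-i}\sqrt z\le M^{i^*/2-g}\le M^{-2}$.

Let $k$ be an undamaged family whose frequency is $M^{-i}$ with $i\ge g$, or $\theta^{(g,b)}$ for some $b$. By \eqref{eq_label} and \eqref{eq_rank},
\begin{equation}\label{eq_small}
\nint{\theta_kz}\le\frac1L+\frac{\ell^{C+1}\eta}{M^2}\le\frac2L .
\end{equation}
The last inequality holds because $L/M$ and $\eta$ are $(\log n)^{O(1)}$. Each frequency $\theta^{(g,b)}$ belongs to $C+1$ families, so \eqref{eq_small} holds for $\theta^{(g,b)}$ for every $b\in[0,C]$.

Let $F$ be the set of $i\in[g,J]\setminus\{i^*\}$ whose digit family is damaged. Then $|F|\le C$. Write
\[
p(X)=\prod_{i\in F}(X-i)=\sum_{b=0}^Cp_bX^b .
\]
The integers $p_b$ satisfy $\sum_b|p_b|\le(J+1)^C\le\ell^C$. Also, $|p(i)|\le\ell^C$ for all $i\in[g,J]$. Since $\sum_bp_b\theta^{(g,b)}=\sum_{i=g}^Jp(i)M^{-i}$ and $p$ vanishes on $F$,
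\[
p(i^*)\varphi=\sum_{b=0}^Cp_b\,\theta^{(g,b)}z-\sum_{i\in[g,J]\setminus(F\cup\{i^*\})}p(i)\,M^{-i}z .
\]
Applying \eqref{eq_small} to each term on the right gives
\[
\nint{p(i^*)\varphi}\le(\ell^C+\ell^{C+1})\frac2L\le\frac{4\ell^{C+1}}L\le\frac1{HM}.
\]
On the other hand, $1\le|p(i^*)|\le\ell^C=H/2$. So \eqref{eq_phi} yields $1/(HM)<|p(i^*)\varphi|\le1/2$, and hence $\nint{p(i^*)\varphi}>1/(HM)$. This contradiction completes the proof.
\end{IEEEproof}

\begin{corollary}\label{cor_four}
For every fixed $q\ge2$, the optimal redundancy of a code in $\Sigma_q^n$ with minimum edit distance four is $(1+o(1))\log n$.
\end{corollary}
\begin{IEEEproof}
The upper bound follows from Lemma~\ref{lem_size} and Theorem~\ref{thm_close}. The lower bound is the Hamming bound for one substitution.
\end{IEEEproof}

\subsection{The Number of Common Reads}\label{sec_reads}
\begin{theorem}\label{thm_reads}
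Fix $t,s\ge0$ with $t+s\ge2$. If $\bx,\bx'$ are distinct typical sequences that are not close, then
\[
|\cB_{t,s}(\bx)\cap\cB_{t,s}(\bx')|\le(1+o(1))N^*.
\]
\end{theorem}
\begin{IEEEproof}
Since the sequences are not close, $d(\bx,\bx')\ge4$. Apply Lemma~\ref{lem_count} with $(a,b)=(t,s)$. Every common read $\bw$ has $f(\bw)\le t+s-2$. Those with $f(\bw)\le t+s-3$ number $O(n^{t+s-3}R^{2(t+s)})=o(N^*)$.

Consider a read $\bw$ with $f(\bw)=t+s-2$. All inequalities in Lemma~\ref{lem_count}(i) are then equalities. Thus $d(\bx,\bx')=4$, each free piece costs two, and the cost of each anchored piece is its number of marked steps of $P_0$. The total cost is $2(t+s)$, so $\bw$ uses exactly $s$ substitutions on each of $\bx$ and $\bx'$.

If there were at most three anchored pieces, they would be windows showing that $\bx$ and $\bx'$ are close. So there are four, each of cost one. The path $P_0$ has $k$ horizontal steps, $k$ vertical steps and $4-2k$ mismatches, where $k\in\{0,1,2\}$ does not depend on $\bw$. Comparing $|\bu_j|$ with $|\bu_j'|$ determines what $P_{\bw}$ does in each piece.
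\begin{itemize}
\item In a piece with a horizontal or vertical step of $P_0$, it takes one step of the same kind. It emits the shorter of $\bu_j$ and $\bu_j'$, as $P_0$ would if it emitted its matched symbols.
\item In a piece with a mismatch of $P_0$, it is diagonal and emits $\bu_j$ or $\bu_j'$.
\item In a free piece, it either deletes one symbol on each side, or substitutes the same symbol on both sides.
\end{itemize}

Exactly $t-k$ free pieces are deletions, so the other $s-2+k$ are substitutions. Each side uses $s$ substitutions in total. Hence exactly $2-k$ of the mismatch pieces emit $\bu_j'$.

Follow $P_0$, writing down each matched symbol, the symbol of $\bx'$ at these $2-k$ mismatches, and the symbol of $\bx$ at the other mismatches. This gives a sequence $\by$ with $\bw\in\cB_{t-k,s-2+k}(\by)$. Given $P_0$, there are at most $\kappa_k$ possible sequences $\by$. Each is obtained from $\bx$ by two edits, and so is regular. By Lemma~\ref{lem_ball}(i), the number of such reads $\bw$ is at most $(1+o(1))\kappa_kV_{t-k,s-2+k}\le(1+o(1))N^*$.
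\end{IEEEproof}

By Theorems~\ref{thm_close} and~\ref{thm_reads}, every $\cC_\sigma$ is an $(N;t,s)$-reconstruction code when $N\ge(1+\varepsilon)N^*$. Together with Lemma~\ref{lem_size}, this proves Theorem~\ref{thm_main}(i). For $t=s=1$, take $\varepsilon=1/2$ to obtain $N=3$.

\begin{remark}
The number $\mu$ can be computed by dynamic programming over the patterns. Thus membership in $\cC_\sigma$ can be tested in polynomial time. To decode, list the $O(n^{t+s})$ sequences of length $n$ that can produce the first read. Return the one that lies in $\cC_\sigma$ and whose ball contains all the reads.
\end{remark}

\section{Conclusion}\label{sec_conc}
We determined, for every fixed numbers of deletions and substitutions, the asymptotic number of reads at which the optimal redundancy falls to $(1+o(1))\log n$. For one deletion and one substitution, this number is exactly three.

Several questions are not answered here. Below the threshold we prove only the lower bound $2\log n-O(1)$. For one deletion and one substitution with three reads, the second-order term lies between $\log\log n-O(1)$ and $O\big((\log n\log\log n)^{2/3}\big)$, and its true order is unknown. Finally, the value $\sigma$ is chosen by averaging, and we do not give an efficient encoder for $\cC_\sigma$.

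\end{document}
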